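\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On the compatible complex structures of complete quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
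\maketitle

\begin{abstract}
We classify the compatible complex structures of a complete quaternionic K\"ahler manifold of non-negative scalar curvature, in every dimension, allowing a closed polar set of singularities. Each of them is the normalized moment map $\mu/|\mu|$ of a globally defined Killing field. In particular, a complete hyperk\"ahler manifold has no everywhere defined compatible complex structure besides the parallel ones. No assumption is made on curvature decay, volume growth or topology. When the scalar curvature is negative, the Liouville property is replaced by a Schwarz lemma: the Lee form is bounded in terms of the reduced scalar curvature, with a constant independent of the dimension. Examples show that this constant is optimal.
\end{abstract}

\section{Introduction}

Orthogonal complex structures of $\R^4$ behave much like bounded holomorphic functions. They abound on small open sets, where they depend on a holomorphic function of two variables, but those defined on the whole space are constant, by a theorem of Wood \cite{Wood}. Salamon and Viaclovsky \cite{SV} extended this rigidity to structures with singularities. If the singular set has zero length, the structure is conformally equivalent to a constant one. If the singular set is a line or a round circle, there is essentially one more possibility, namely left multiplication by $\im(x)/|\im(x)|$ on $\HH\setminus\R$. Their proofs extend the graph of the structure to an algebraic surface in the twistor space $\C P^3$.

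The natural curved and higher-dimensional setting for these results is quaternionic K\"ahler geometry. A quaternionic K\"ahler manifold $M^{4n}$ has a parallel bundle $Q$ of endomorphisms, whose fibers are copies of the imaginary quaternions. A complex structure is called \emph{compatible} if it is a section of $Q$. The metric is Einstein, and we denote by $\nu=\mathrm{scal}/(4n(n+2))$ its reduced scalar curvature. Hyperk\"ahler manifolds are included, with $\nu=0$.

The compact case has been understood since the work of Pontecorvo \cite{Pontecorvo}: compatible complex structures are parallel if $\nu=0$, and do not exist if $\nu\neq0$. Alekseevsky, Marchiafava and Pontecorvo \cite{AMP} gave a Riemannian proof and developed the local theory. They showed that the differential of the Lee form is $Q$-Hermitian and harmonic, and they related the structures with exact Lee form to Killing fields. On complete manifolds, Alexandrov \cite{Alexandrov} classified the compatible hypercomplex structures with closed Lee form, and Cort\'es, Louis, Smyth and Triendl \cite{CLST} found a compatible complex structure on every space in the image of the supergravity c-map.

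To our knowledge, the case of a general complete manifold has remained open, already for structures without singularities on hyperk\"ahler manifolds. Neither of the existing methods applies to it. The twistor space has no algebraic compactification in general, and the integral formulas of the compact case acquire boundary terms.

We solve this problem for $\nu\geq0$. If $\Lambda$ is a closed polar subset of a complete manifold $M$, we prove that every compatible complex structure on $M\setminus\Lambda$ has the form
\[
J=\mu/|\mu|,
\]
where $\mu$ is the moment map of a Killing field defined on the whole of $M$ (Theorem \ref{thm:main}). Polar sets include all closed sets of $\sigma$-finite $(4n-2)$-dimensional measure, so the singular sets of both theorems of \cite{SV} are covered. If $\nu=0$ and $\Lambda$ is empty, then $J$ is parallel (Corollary \ref{cor:liouville}). The main point is that the Lee form, which locally need not be closed, is forced to be exact. We prove this with the wave and heat equations on $1$-forms.

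For $\nu<0$ no such classification can hold, because the hyperbolic $4$-space already has an infinite-dimensional family of compatible complex structures. We obtain instead the estimate
\[
|\nu|\leq\sup_M|\theta|^2\leq2|\nu|
\]
for the normalized Lee form $\theta$ of any compatible complex structure on a complete manifold (Theorem \ref{thm:schwarz}). Both bounds are attained in every dimension. The proof rests on a Bochner formula in which the trace is taken along a single quaternionic line.

Section \ref{sec:prelim} fixes the conventions, and Section \ref{sec:lee} contains the local computations. The exactness of the Lee form is proved in Section \ref{sec:exact} and the classification in Section \ref{sec:class}. Section \ref{sec:schwarz} treats negative scalar curvature.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Chapter 14]{Besse} and \cite{Salamon} for the following material. A \emph{quaternionic K\"ahler manifold} is a connected Riemannian manifold $(M^{4n},\la\cdot,\cdot\ra)$ with a parallel subbundle $Q\subset\mathrm{End}(TM)$ which is locally spanned by orthogonal almost complex structures $J_1,J_2,J_3$ with $J_1J_2=J_3$. Such a triple is an \emph{admissible frame}. If $n=1$, one also requires the metric to be Einstein and the half of the Weyl tensor corresponding to $Q$ to vanish. We call $M$ \emph{hyperk\"ahler} if it has a global parallel admissible frame.

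\begin{notation}
We set $N:=4n$, $J_0:=\mathrm{Id}$ and $F_a(X,Y):=\la J_aX,Y\ra$. Sums without limits run over $a=1,2,3$, and $(a,b,c)$ denotes a cyclic permutation of $(1,2,3)$. For $\mu=\sum\mu_aJ_a$ we put $|\mu|^2:=\sum\mu_a^2$. We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$ and $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. The adjoint of an endomorphism $D$ is $D^*$.
\end{notation}

By Alekseevsky's decomposition, $R=\nu R_0+W$. Here $W$ is an algebraic curvature tensor such that each $W(X,Y)$ commutes with $Q$, and
\[
R_0(X,Y)=\frac14\sum_{a=0}^3J_aX\wedge J_aY-\frac12\sum F_a(X,Y)J_a .
\]
The sectional curvatures of $R_0$ lie in $[\frac14,1]$, they are equal to $1$ on the planes spanned by $X$ and $J_aX$, and $\Ric=(n+2)\nu\la\cdot,\cdot\ra$. The first sum in $R_0$ commutes with $Q$. Hence the $Q$-component of the curvature is
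\begin{equation}\label{eq:RQ}
R(X,Y)^Q=-\frac\nu2\sum F_a(X,Y)J_a .
\end{equation}
If the $1$-forms $\omega_a$ are defined by $\nabla J_a=\omega_c\otimes J_b-\omega_b\otimes J_c$, then \eqref{eq:RQ} reads
\begin{equation}\label{eq:structure}
d\omega_a+\omega_b\wedge\omega_c=-\nu F_a .
\end{equation}

A $2$-form $\beta$ is \emph{$Q$-Hermitian} if $\beta(J_aX,J_aY)=\beta(X,Y)$ for $a=1,2,3$. These forms constitute a parallel subbundle of $\Lambda^2T^*M$.

\begin{lemma}\label{lem:algebra}
Let $\gamma$ be a trilinear form on $T_xM$, skew and $Q$-Hermitian in its last two arguments, whose cyclic sum vanishes. Then $\sum_{a=0}^3\gamma(J_aX,J_aX,Y)=0$ for all $X,Y$.
\end{lemma}
\begin{proof}
The vanishing of the cyclic sum on $(X,J_1X,J_1Y)$ gives
\[
\gamma(X,X,Y)+\gamma(J_1X,J_1X,Y)=-\gamma(J_1Y,X,J_1X).
\]
When $X$ is replaced by $J_2X$, the right-hand side changes sign, because $J_1J_2=-J_2J_1$. It suffices to add the two equalities.
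\end{proof}

\begin{corollary}\label{cor:traces}
Let $X,Y\in T_xM$.
\begin{enumerate}
\item If $\beta$ is a closed $Q$-Hermitian $2$-form, then $\sum_{a=0}^3(\nabla_{J_aX}\beta)(J_aX,Y)=0$. In particular $\beta$ is coclosed, and this remains true if $\beta$ has distributional coefficients.
\item $\sum_{a=0}^3\la W(J_aX,Y)Y,J_aX\ra=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For point 1, apply the lemma to $\nabla\beta$. To obtain $\delta\beta=0$, let $X$ run through a quaternionic orthonormal basis. The argument is pointwise and linear in $\nabla\beta$, so it applies to distributions. For point 2, fix $V$ and take $\gamma(Z,X,Y)=\la W(X,Y)Z,V\ra$. The hypotheses of the lemma follow from the pair symmetry and the Bianchi identity. Then put $V=Y$.
\end{proof}

A closed set $\Lambda\subset M$ is \emph{polar} if it has zero capacity. Equivalently, each $\varphi\in C_c^\infty(M)$ is a $W^{1,2}$-limit of functions in $C_c^\infty(M\setminus\Lambda)$. The supports of these functions can be kept in a fixed compact subset of $M$. Closed sets of $\sigma$-finite Hausdorff measure $\mathcal H^{N-2}$ are polar. Polar sets satisfy $\mathcal H^{N-1}(\Lambda)=0$, and their complement is connected and dense. See \cite[Chapter 2]{HKM}.

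\section{The derivative of the Lee form}\label{sec:lee}

Let $J$ be a smooth section of $Q$ over an open set, with $J^2=-\mathrm{Id}$. Locally we complete it to an admissible frame with $J_1=J$. Recall that $J$ is integrable if and only if $\nabla_{JX}J=J\nabla_XJ$ for every $X$. Since $\nabla J=\omega_3\otimes J_2-\omega_2\otimes J_3$, this means that $\omega_2=\omega_3\circ J_1$. In other words, $J$ is integrable if and only if there is a vector field $T$ such that
\begin{equation}\label{eq:T}
\nabla_XJ=\la J_3T,X\ra J_2-\la J_2T,X\ra J_3 .
\end{equation}
Taking the trace gives $\dv J=2JT$, so $T$ does not depend on the frame.

\begin{notation}
From now on $J$ is integrable. We set
\[
\theta:=\la T,\cdot\ra,\qquad\theta_a:=\la J_aT,\cdot\ra,\qquad f:=|\theta|^2,\qquad SX:=\nabla_XT .
\]
We call $\theta$ the \emph{Lee form} of $J$. It differs from the usual one by a constant factor, and $|\nabla J|^2=8nf$. We also write $S(X,Y)$ for $\la SX,Y\ra$.
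\end{notation}

The next statement is essentially contained in \cite{AMP}. We prove it in the form we need.

\begin{proposition}\label{pro:S}
We have $S=S_0+A+B$, where
\[
S_0X:=-\frac\nu2X-\frac12\theta(X)T+\frac12\sum\theta_a(X)J_aT,
\]
the endomorphism $A$ is symmetric, commutes with $J_1$ and anticommutes with $J_2,J_3$, and the endomorphism $B$ is skew and commutes with $Q$.
\end{proposition}
\begin{proof}
By \eqref{eq:T}, $\omega_2=\theta_2$ and $\omega_3=\theta_3$. Differentiating $\omega_2=\la J_2T,\cdot\ra$, we find
\[
d\omega_2=\la(J_2S+S^*J_2)\,\cdot,\cdot\ra+\omega_1\wedge\omega_3-\theta_3\wedge\theta_1 .
\]
The same computation applies to $\omega_3$. Comparing with \eqref{eq:structure}, we obtain
\begin{equation}\label{eq:Sa}
\la(J_aS+S^*J_a)\,\cdot,\cdot\ra=\theta_b\wedge\theta_c-\nu F_a\qquad(a=2,3).
\end{equation}
If $P=\la V,\cdot\ra V$, then $\la(J_aP+PJ_a)\,\cdot,\cdot\ra=\la V,\cdot\ra\wedge\la J_aV,\cdot\ra$. This form equals $\theta\wedge\theta_a$ for $V=T$ and $V=J_aT$, and it equals $\theta_b\wedge\theta_c$ for $V=J_bT$ and $V=J_cT$. It follows that $S_0$ also satisfies \eqref{eq:Sa}.

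Therefore $U:=S-S_0$ satisfies $U^*=J_aUJ_a$ for $a=2,3$, and hence also $U=J_aU^*J_a$. The symmetric part $A$ of $U$ then anticommutes with $J_2$ and $J_3$, while the skew part $B$ commutes with them. Both commute with $J_1=J_2J_3$.
\end{proof}

\begin{corollary}\label{cor:lee}
The form $d\theta$ is $Q$-Hermitian, and for every tangent vector $Y$ we have
\begin{equation}\label{eq:linetrace}
\sum_{a=0}^3S(J_aY,J_aY)=\sum_{a=0}^3\la T,J_aY\ra^2-2\nu|Y|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:div}
\dv T=f-2n\nu .
\end{equation}
\end{corollary}
\begin{proof}
We have $d\theta=2\la B\,\cdot,\cdot\ra$. The values $\la AJ_aY,J_aY\ra$, for $a=0,1,2,3$, are equal up to the signs $+,+,-,-$. Thus only $S_0$ contributes to \eqref{eq:linetrace}. Summing over a quaternionic orthonormal basis gives \eqref{eq:div}.
\end{proof}

\section{Exactness of the Lee form}\label{sec:exact}

In this section $\Lambda$ is a closed polar subset of $M$, possibly empty, and $J$ is a compatible complex structure on $M\setminus\Lambda$. We regard $\theta$ as a form defined almost everywhere on $M$.

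\begin{lemma}\label{lem:hardy}
For every compactly supported Lipschitz function $\varphi$ on $M$,
\begin{equation}\label{eq:hardy}
\int f\varphi^2\leq4\int|\nabla\varphi|^2+4n\nu\int\varphi^2,
\qquad
-2n\nu\int\varphi^2\leq\int|\nabla\varphi|^2 .
\end{equation}
In particular $\theta\in L^2_{\mathrm{loc}}(M)$.
\end{lemma}
\begin{proof}
If $\varphi\in C_c^\infty(M\setminus\Lambda)$, then \eqref{eq:div} gives
\[
\int(f-2n\nu)\varphi^2=-2\int\varphi\,\theta(\nabla\varphi).
\]
The right-hand side is at most $\frac12\int f\varphi^2+2\int|\nabla\varphi|^2$, and also at most $\int f\varphi^2+\int|\nabla\varphi|^2$. This proves both inequalities for such $\varphi$. The general case follows by approximation in $W^{1,2}$ and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:maxwell}
The equation $\delta d\theta=0$ holds on the whole of $M$ in the sense of distributions.
\end{lemma}
\begin{proof}
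Let $\psi$ be a smooth compactly supported $2$-form which is pointwise orthogonal to the $Q$-Hermitian forms. If its support avoids $\Lambda$, then $\int\la\theta,\delta\psi\ra=0$ by Corollary \ref{cor:lee}. In general, writing $\psi$ in local frames, we see that it is a $W^{1,2}$-limit of such forms, with supports in a fixed compact set. Since $\theta\in L^2_{\mathrm{loc}}(M)$, the equality persists. Thus the distribution $d\theta$ is $Q$-Hermitian on all of $M$. It is also closed, so Corollary \ref{cor:traces} applies.
\end{proof}

We will use three standard facts about a complete manifold with $\Ric\geq0$. Let $\Delta_H=d\delta+\delta d$ be the Hodge Laplacian on $1$-forms, let $P_t$ be the scalar heat semigroup, with kernel $p_t$, and let $\alpha$ be a smooth compactly supported $1$-form.
\begin{itemize}
\item[(a)] The form $\alpha_s:=\cos(s\sqrt{\Delta_H})\alpha$ is smooth, solves the wave equation and is supported within distance $|s|$ of the support of $\alpha$, see \cite{Chernoff}. Moreover
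\[
e^{-t\Delta_H}\alpha=(4\pi t)^{-1/2}\int_\R e^{-s^2/4t}\alpha_s\,ds .
\]
Passing from waves to heat in this way is the method of \cite{CGT}.
\item[(b)] $|e^{-t\Delta_H}\alpha|\leq P_t|\alpha|$, see \cite{HSU,Bakry}.
\item[(c)] $p_t(x,y)\leq C\vol\big(B(x,\sqrt t)\big)^{-1}e^{-d(x,y)^2/5t}$, with $C=C(N)$, see \cite{LiYau}.
\end{itemize}

\begin{proposition}\label{pro:exact}
If $M$ is complete and $\nu\geq0$, then $\theta$ is exact on $M\setminus\Lambda$.
\end{proposition}
\begin{proof}
Suppose first that $\nu=0$. Apply \eqref{eq:hardy} to a function equal to $1$ on $B(x,r)$, vanishing outside $B(x,2r)$ and with gradient bounded by $1/r$. The Bishop--Gromov and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:morrey}
\int_{B(x,r)}f\leq\frac C{r^2}\vol B(x,r),\qquad
\int_{B(x,r)}|\theta|\leq\frac Cr\vol B(x,r)
\end{equation}
for all $x\in M$ and $r>0$. Here and below $C$ depends only on $N$.

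Let $\alpha$ be a smooth compactly supported $1$-form with $\delta\alpha=0$. The function $\delta\alpha_s$ solves the scalar wave equation with zero data, so it vanishes. Hence $\partial_s^2\alpha_s=-\delta d\alpha_s$. Since $\alpha_s$ has compact support, Lemma \ref{lem:maxwell} yields
\[
\frac{d^2}{ds^2}\int\la\theta,\alpha_s\ra=-\int\la\theta,\delta d\alpha_s\ra=0 .
\]
The integral $\int\la\theta,\alpha_s\ra$ is also even in $s$, so it is constant. By \eqref{eq:morrey} and the bound $\|\alpha_s\|_{L^2}\leq\|\alpha\|_{L^2}$, the quantity $\int|\theta||\alpha_s|$ grows at most polynomially in $|s|$. We may therefore use Fubini's theorem in (a), obtaining
\begin{equation}\label{eq:conserved}
\int\la\theta,\alpha\ra=\int\la\theta,e^{-t\Delta_H}\alpha\ra\qquad\text{for every }t>0 .
\end{equation}
On the other hand, (c), \eqref{eq:morrey} and the Bishop--Gromov inequality give, for every $x$,
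\[
P_t|\theta|(x)\leq\frac C{\vol B(x,\sqrt t)}\sum_{k\geq1}e^{-(k-1)^2/5}\int_{B(x,k\sqrt t)}|\theta|
\leq\frac C{\sqrt t}\sum_{k\geq1}k^{N-1}e^{-(k-1)^2/5}.
\]
By (b) and the symmetry of $p_t$, the right-hand side of \eqref{eq:conserved} has modulus at most
\[
\int|\theta|\,P_t|\alpha|=\int|\alpha|\,P_t|\theta|\leq Ct^{-1/2}\|\alpha\|_{L^1}.
\]
Letting $t\to\infty$, we conclude that $\int\la\theta,\alpha\ra=0$.

If $\nu>0$, then $M$ is compact and $\theta\in L^2(M)$, so \eqref{eq:conserved} holds again. By Bochner's theorem $\Delta_H$ has no kernel on $1$-forms. Thus $e^{-t\Delta_H}\alpha\to0$ in $L^2$, and the conclusion is the same.

In both cases, the smooth form $\theta$ on the oriented manifold $M\setminus\Lambda$ is orthogonal to all compactly supported coclosed $1$-forms. Testing with the forms $\delta\psi$ shows that it is closed, and Poincar\'e duality shows that it is exact.
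\end{proof}

\section{Moment maps and the classification}\label{sec:class}

A smooth section $\mu$ of $Q$ is a \emph{twistor section} if there is a vector field $K$, necessarily unique, such that
\begin{equation}\label{eq:twistor}
\nabla_X\mu=\sum\la J_aK,X\ra J_a .
\end{equation}
We also say that $\mu$ is a \emph{moment map} of $K$. The following two lemmas are known, see \cite{Salamon,GL,AMP}. Their short proofs are included to fix the constants.

\begin{lemma}\label{lem:killing}
If \eqref{eq:twistor} holds, then $\nabla K-\frac\nu2\mu$ is skew and commutes with $Q$. In particular $K$ is a Killing field. If $\nu\neq0$, every Killing field $K$ has exactly one moment map, namely $\frac2\nu(\nabla K)^Q$.
\end{lemma}
\begin{proof}
Put $D:=\nabla K$. Differentiating \eqref{eq:twistor} gives $\nabla^2_{X,Y}\mu=\sum\la J_aDX,Y\ra J_a$. The Ricci identity and \eqref{eq:RQ} then imply
\[
J_aD+D^*J_a=\nu(\mu_bJ_c-\mu_cJ_b)=\tfrac\nu2[J_a,\mu]\qquad(a=1,2,3).
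\]
So $U:=D-\frac\nu2\mu$ satisfies $U^*=J_aUJ_a$ for all three values of $a$. As in Proposition \ref{pro:S}, its skew part commutes with $Q$. Its symmetric part anticommutes with $J_1$, $J_2$ and $J_3=J_1J_2$, and hence vanishes. The last assertion follows from \eqref{eq:RQ} and the identity $\nabla_X(\nabla K)=R(X,K)$, valid for all Killing fields.
\end{proof}

On a hyperk\"ahler manifold, \eqref{eq:twistor} says that $d\mu_a=F_a(K,\cdot)$. Thus $K$ is triholomorphic, and $\mu$ is a hyperk\"ahler moment map in the usual sense.

\begin{lemma}\label{lem:dictionary}
Let $J$ be a unit section of $Q$ over an open set, and let $\rho$ be a positive smooth function. Then $\mu=\rho J$ is a twistor section if and only if $J$ is integrable with Lee form $\theta=d\log\rho$.
\end{lemma}
\begin{proof}
In a frame with $J_1=J$, we have $\nabla\mu=d\rho\otimes J_1+\rho\,\omega_3\otimes J_2-\rho\,\omega_2\otimes J_3$. Write the unknown field in \eqref{eq:twistor} as $K=-\rho J_1T$. Then $J_1K=\rho T$, $J_2K=\rho J_3T$ and $J_3K=-\rho J_2T$. Hence \eqref{eq:twistor} is equivalent to \eqref{eq:T} together with $d\rho=\rho\la T,\cdot\ra$.
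\end{proof}

\begin{lemma}\label{lem:extension}
If $\Lambda$ is closed and polar, every twistor section on $M\setminus\Lambda$ extends to a twistor section on $M$.
\end{lemma}
\begin{proof}
Following Kostant \cite{Kostant}, consider the connection on $TM\oplus\mathrm{End}(TM)\oplus Q$ given by
\[
\widetilde\nabla_X(K,D,\mu):=\Big(\nabla_XK-DX,\ \nabla_XD-R(X,K),\ \nabla_X\mu-\sum\la J_aK,X\ra J_a\Big).
\]
It is smooth on all of $M$. By Lemma \ref{lem:killing}, $\sigma:=(K,\nabla K,\mu)$ is parallel on $M\setminus\Lambda$.

Take a coordinate ball $V\subset M$ and a point $y\in V\setminus\Lambda$. Parallel transport of $\sigma(y)$ along the straight rays from $y$ defines a smooth section over $V$. The radial projection from $y$ is locally Lipschitz on $V\setminus\{y\}$, and $\mathcal H^{N-1}(\Lambda)=0$. Hence almost every ray misses $\Lambda$. The new section therefore agrees with $\sigma$ on a dense set, and so on $V\setminus\Lambda$. It is parallel by continuity. These local extensions agree on overlaps, because $M\setminus\Lambda$ is dense.
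\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a complete quaternionic K\"ahler manifold with $\nu\geq0$, let $\Lambda\subset M$ be closed and polar, and let $J$ be a compatible complex structure on $M\setminus\Lambda$. Then there is a twistor section $\mu$ on $M$, unique up to a positive constant factor, which has no zeros outside $\Lambda$ and satisfies
\[
J=\mu/|\mu|\quad\text{on }M\setminus\Lambda .
\]
Conversely, if $\mu\not\equiv0$ is a twistor section on $M$, then its zero set is polar, and $\mu/|\mu|$ is a compatible complex structure on the complement of this set.
\end{theorem}
\begin{proof}
By Proposition \ref{pro:exact}, $\theta=dh$ for a smooth function $h$ on $M\setminus\Lambda$. By Lemma \ref{lem:dictionary}, $\mu:=e^hJ$ is a twistor section, and by Lemma \ref{lem:extension} it extends to $M$. Uniqueness follows from $d\log|\mu|=\theta$ and the connectedness of $M\setminus\Lambda$.

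For the converse, integrability is given by Lemma \ref{lem:dictionary}. If $K\equiv0$, then $\mu$ is parallel and has no zeros. Otherwise, the zero set of the Killing field $K$ is a locally finite union of submanifolds of codimension at least two. At a zero of $\mu$ where $K\neq0$, the map $\nabla\mu$ is onto by \eqref{eq:twistor}, so these zeros form a submanifold of codimension three. The zero set of $\mu$ thus has $\sigma$-finite $\mathcal H^{N-2}$ measure.
\end{proof}

\begin{corollary}\label{cor:liouville}
Every compatible complex structure defined on the whole of a complete quaternionic K\"ahler manifold with $\nu=0$ is parallel. In particular, on a complete hyperk\"ahler manifold it is one of the structures $\sum t_aJ_a$, with $t\in S^2$ constant.
\end{corollary}
\begin{proof}
The function $u:=1/|\mu|$ is smooth and positive on $M$, and $\nabla u=-uT$. By \eqref{eq:div}, $\dv\nabla u=u(f-\dv T)=0$. A positive harmonic function on a complete manifold with $\Ric\geq0$ is constant \cite{Yau}. Hence $T=0$.
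\end{proof}

In the next statement we identify two structures if they agree outside a closed polar set.

\begin{corollary}
Let $M$ be complete, and consider the compatible complex structures defined outside closed polar subsets of $M$.
\begin{enumerate}
\item If $M$ is hyperk\"ahler, they are parametrized by the sphere $S^{k+2}$, where $k$ is the dimension of the space of triholomorphic Killing fields admitting a moment map. If $k=0$, all of them are parallel.
\item If $\nu>0$, they are parametrized by the unit sphere in the Lie algebra of Killing fields of $M$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, they correspond to the rays in the vector space of twistor sections. In the first case, the kernel of $\mu\mapsto K$ is the three-dimensional space of parallel sections. In the second case, this map is an isomorphism by Lemma \ref{lem:killing}.
\end{proof}

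\begin{remark}
The structure $\mu/|\mu|$ does not extend smoothly across any zero of $\mu$. Indeed, Theorem \ref{thm:main} applied to such an extension would give a positive multiple of $\mu$ not vanishing at that point.
\end{remark}

\begin{examples}
Let $M=\HH$, with $Q=\im\HH$ acting by left multiplication.
\begin{enumerate}
\item The field $K=1$ has moment map $\mu(x)=\im(x)$. It gives the structure on $\HH\setminus\R$ recalled in the Introduction.
\item The field $K(x)=xi$ has the moment maps $\mu(x)=q-\frac12xi\bar x$, with $q\in\im\HH$. The singular set is a point if $q=0$, and a round circle otherwise.
\end{enumerate}
For a curved example, let $\pi:M\to\R^3$ be the moment map of the circle action on a complete Gibbons--Hawking space. For each $q\in\R^3$, the structure $(\pi-q)/|\pi-q|$ is non-parallel and is singular exactly along $\pi^{-1}(q)$.
\end{examples}

\section{A Schwarz lemma for negative scalar curvature}\label{sec:schwarz}

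Theorem \ref{thm:main} fails for $\nu<0$. The hyperbolic $4$-space is conformal to the unit ball of $\C^2$. For every polynomial $P$ and all small $\varepsilon$, the equation
\[
\xi=\varepsilon P(z_1-\xi\bar z_2,\,z_2+\xi\bar z_1)
\]
has a unique small solution $\xi(z_1,z_2)$ on the ball, and this solution defines an orthogonal complex structure, see \cite[Section 2]{SV}. These structures form an infinite-dimensional family.

On the other hand, the second inequality in \eqref{eq:hardy} gives at once an obstruction to existence.

\begin{proposition}
Let $M$ be complete, with $\nu<0$. If there is a compatible complex structure outside a closed polar set, then the spectrum of the Laplacian on functions is bounded below by $2n|\nu|$. In particular $M$ has infinite volume. \qed
\end{proposition}

To obtain a pointwise bound, we take traces along quaternionic lines. For a unit vector $X\in T_xM$ and a function $\varphi$ smooth near $x$, define
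\[
\Delta_X\varphi:=\sum_{a=0}^3\Hess\varphi\,(J_aX,J_aX).
\]

\begin{proposition}\label{pro:bochner}
Let $J$ be a compatible complex structure near a point where $T\neq0$. At this point, with $X:=T/|T|$, we have
\begin{equation}\label{eq:bochner}
\frac12\Delta_Xf\geq\Big(\frac{df(T)}f+f+\nu\Big)^2+\nu(f+\nu).
\end{equation}
\end{proposition}
\begin{proof}
Put $e_a:=J_aX$ for $a=0,\ldots,3$. All sums in this proof run over these four indices. We start from
\[
\frac12\Delta_Xf=\sum|Se_a|^2+\sum(\nabla_{e_a}S)(e_a,T).
\]
We have $d\theta(Y,Z)=S(Y,Z)-S(Z,Y)$, and this form is closed and $Q$-Hermitian. Point 1 of Corollary \ref{cor:traces} and the Ricci identity give
\[
\sum(\nabla_{e_a}S)(e_a,T)=\sum(\nabla_{e_a}S)(T,e_a)
=\sum(\nabla_TS)(e_a,e_a)+\sum\la R(e_a,T)T,e_a\ra .
\]
By point 2 of Corollary \ref{cor:traces}, the curvature term equals $3\nu f$. Since $Q$ is parallel, covariant differentiation of \eqref{eq:linetrace} yields
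\[
\sum(\nabla_TS)(e_a,e_a)=2\sum\la ST,e_a\ra\la T,e_a\ra=2\la ST,T\ra=df(T).
\]
Therefore
\begin{equation}\label{eq:identity}
\frac12\Delta_Xf=\sum|Se_a|^2+df(T)+3\nu f .
\end{equation}

Set $p:=S(e_0,e_0)=df(T)/(2f)$ and $\lambda:=\la Ae_0,e_0\ra$. By Proposition \ref{pro:S}, the four numbers $S(e_a,e_a)$ are
\[
\lambda-\frac{f+\nu}2,\qquad\lambda+\frac{f-\nu}2,\qquad-\lambda+\frac{f-\nu}2,\qquad-\lambda+\frac{f-\nu}2 .
\]
In terms of $p$, they are $p$, $p+f$, $-p-\nu$ and $-p-\nu$. So the right-hand side of \eqref{eq:identity} is at least
\[
p^2+(p+f)^2+2(p+\nu)^2+2pf+3\nu f=(2p+f+\nu)^2+\nu(f+\nu).\qedhere
\]
\end{proof}

We also need a comparison estimate for $\Delta_X$. It holds without any bound on $W$, because $W$ has no trace along quaternionic lines. This cancellation underlies the comparison theorems of Kong, Li and Zhou \cite{KLZ}. The use of upper barriers is due to Calabi \cite{Calabi}.

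\begin{lemma}\label{lem:barrier}
Let $M$ be complete with $\nu\leq0$, let $o\in M$ and put $\Psi:=\sqrt{1+d(o,\cdot)^2}-1$. For each $x\in M$ there is a smooth function $\widetilde\Psi\geq\Psi$ near $x$ such that, at $x$,
\[
\widetilde\Psi=\Psi,\qquad|\nabla\widetilde\Psi|\leq1,\qquad\Delta_X\widetilde\Psi\leq C_0:=5+2|\nu|
\]
for every unit vector $X$.
\end{lemma}
\begin{proof}
At $x=o$ we take $\Psi$ itself. Otherwise let $c:[0,\ell]\to M$ be a minimizing unit speed geodesic from $o$ to $x$, and put $\tau:=\min(\ell,1)$. Let $m(t)$ vanish on $[0,\ell-\tau]$ and increase linearly to $1$ on $[\ell-\tau,\ell]$. For small $v\in T_xM$, let $v(t)$ be its parallel extension along $c$, and let $\tilde r(\exp_xv)$ be the length of the curve $t\mapsto\exp_{c(t)}(m(t)v(t))$.

The function $\tilde r$ is smooth near $x$ and satisfies $\tilde r\geq d(o,\cdot)$, with equality and $|\nabla\tilde r|=1$ at $x$. The second variation formula gives
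\[
\Hess\tilde r\,(v,v)\leq\int_0^\ell\Big(m'^2|v|^2-m^2\la R(v(t),c')c',v(t)\ra\Big)dt .
\]
Sum this over $v=J_aX$, for $a=0,\ldots,3$. Parallel transport preserves quaternionic lines, so the contribution of $W$ vanishes by Corollary \ref{cor:traces}. We obtain $\Delta_X\tilde r\leq4/\tau+\frac43|\nu|\tau$.

Finally take $\widetilde\Psi:=\psi(\tilde r)$, where $\psi(r)=\sqrt{1+r^2}-1$. The required bounds follow from $0\leq\psi'(\ell)\leq\tau$ and $0\leq\psi''\leq1$.
\end{proof}

\begin{theorem}\label{thm:schwarz}
Let $M$ be a complete quaternionic K\"ahler manifold with $\nu<0$. The Lee form of every compatible complex structure on $M$ satisfies
\[
|\nu|\leq\sup_M|\theta|^2\leq2|\nu| .
\]
\end{theorem}
\begin{proof}
We adapt the maximum principle of Cheng and Yau \cite{ChengYau}. By \eqref{eq:div}, $f$ does not vanish identically. Fix any point $o$ with $f(o)>0$, and put $w:=f^{-1/2}$ on the set $\{f>0\}$. For $\varepsilon>0$, the function $w+\varepsilon\Psi$ has compact sublevel sets in $\{f>0\}$, so it attains its minimum at a point $x_\varepsilon$. Since $\Psi\geq0=\Psi(o)$, we have $f(x_\varepsilon)\geq f(o)$.

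At $x_\varepsilon$, with $X=T/|T|$, Lemma \ref{lem:barrier} gives $|\nabla w|\leq\varepsilon$ and $\Delta_Xw\geq-C_0\varepsilon$. As $f=w^{-2}$, it follows that
\[
|df(T)|\leq2\varepsilon f^2,\qquad\frac12\Delta_Xf\leq C_0\varepsilon f^{3/2}+3\varepsilon^2f^2 .
\]
Put $y_\varepsilon:=|\nu|/f(x_\varepsilon)$, so that $0<y_\varepsilon\leq|\nu|/f(o)$. Dividing \eqref{eq:bochner} by $f^2$, we get
\[
(1-y_\varepsilon+\eta_\varepsilon)^2-y_\varepsilon(1-y_\varepsilon)\leq C_0\varepsilon f(o)^{-1/2}+3\varepsilon^2,
\qquad\text{where }|\eta_\varepsilon|\leq2\varepsilon .
\]
Let $y$ be a limit point of $y_\varepsilon$ as $\varepsilon\to0$. Then $(1-y)(1-2y)\leq0$, that is, $\frac12\leq y\leq1$. Moreover
\[
\frac{|\nu|}{\sup_Mf}\leq y\leq\frac{|\nu|}{f(o)} .
\]
Hence $\sup_Mf\geq|\nu|$ and $f(o)\leq2|\nu|$. Since $o$ was an arbitrary point of $\{f>0\}$, the theorem follows.
\end{proof}

\begin{remark}
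For $\nu=0$, the same argument gives $y=0$, a contradiction unless $f\equiv0$. This is a second proof of Corollary \ref{cor:liouville}, independent of Section \ref{sec:exact}.
\end{remark}

Neither bound in Theorem \ref{thm:schwarz} can be improved, in any dimension.

\begin{examples}
In both examples $M$ is a symmetric space. By Lemma \ref{lem:killing}, the moment map of an element of its isometry algebra is proportional, at each point, to the component of that element in the summand $\mathfrak{sp}(1)$ of the isotropy algebra which defines $Q$.
\begin{enumerate}
\item Let $M=\HH H^n$ be the space of negative lines $L$ for a quaternionic Hermitian form of signature $(1,n)$. Normalize the sectional curvature to lie in $[-4,-1]$, so that $\nu=-4$. Fix a null vector $v\neq0$ and consider the Killing field generated by $v\,i\,v^*$. Then $|\mu|$ is a constant multiple of $|v_L|^2$, where $v_L$ is the orthogonal projection of $v$ onto $L$. It never vanishes, since $L^\perp$ is definite. The function $\log|v_L|$ is a Busemann function, so $|\theta|^2=|d\log|\mu||^2\equiv4=|\nu|$.

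\item Let $M=SU(2,n)/S(U(2)\times U(n))$ be the space of negative $2$-planes $L$ in $\C^{2,n}$, with the metric $\operatorname{tr}Z^*Z$ on $\mathrm{Hom}(L,L^\perp)$. Then $\Ric=-2(n+2)\la\cdot,\cdot\ra$, so $\nu=-2$, and $Q$ is defined by $\mathfrak{su}(L)$. For a null vector $v\neq0$, the Killing field generated by $i\,vv^*$ has $|\mu|$ proportional to $|v_L|^2$, which again never vanishes.

Given $L$, choose orthonormal vectors $u_1,u_2\in L$ and a unit vector $u_3\in L^\perp$ such that $v$ is a multiple of $u_1-u_3$. Along the unit speed geodesic
\[
L_t=\mathrm{span}(u_1\cosh t+u_3\sinh t,\ u_2)
\]
we have $|v_{L_t}|^2=e^{2t}|v_L|^2$. Thus $|\theta|^2\geq4=2|\nu|$ at every point, and equality holds by Theorem \ref{thm:schwarz}.
\end{enumerate}
\end{examples}

\end{document}
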